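\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\fg}{\mathfrak g}\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}\newcommand{\eps}{\epsilon}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Mon}{Mon}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

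\begin{document}
\title{Meromorphic Opers, Framings\\ and Monodromy in Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hejhal's theorem says that a complex projective structure is locally determined by its monodromy. It is now known for structures with poles, that is, for meromorphic $\PGL_2$-opers. We extend it to every simple group. On punctured curves of negative Euler characteristic, the generalized monodromy map of framed opers is an immersion, with the curve, the irregular types and the exponents all free to vary. The poles may be ramified, degenerate, resonant or apparent. We also express the pullback of the symplectic form as a sum of residues. For projective structures this answers a question of S\'erandour.
\end{abstract}

\tableofcontents

\section{Introduction}

On a closed surface of genus $g\ge2$, the map sending a projective structure to its monodromy is a local biholomorphism \cite{He,Ea,Hu}. S\'erandour \cite{Se} proved the same for structures with poles of arbitrary orders, provided that the residues are fixed and no singularity is apparent. The monodromy then includes the Stokes data. Soon afterwards Ghosh and Gupta \cite{GG} used grafting to lift both restrictions, as conjectured by Allegretti and Bridgeland \cite{AB}. This leaves two questions.
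\begin{enumerate}
\item \emph{Does the theorem extend to equations of higher order, and more generally to opers for any simple group $G$?}
\item \emph{Is the monodromy map symplectic in the presence of irregular poles?}
\end{enumerate}
The second one is asked in the introduction of \cite{Se}. In the first, one can only hope for an immersion. Already without poles, the opers on varying curves depend on $(g-1)(\dim G+3)$ parameters, and the representations on $(2g-2)\dim G$.

\paragraph{Framed families.} Let $G$ be a simple complex group of adjoint type, with exponents $1=m_1<m_2\le\dots\le m_\ell$. At a pole $p$ of a $G$-oper, each root has a slope. We write $s_p$ for the largest of these slopes and $s'_p$ for the smallest, so that $p$ is regular when $s_p=0$. A family is \emph{admissible} if the slopes are constant. A \emph{framing} (Definition \ref{def:framing}) essentially orders the formal solutions, like the signing of \cite{AB}. Every meromorphic oper has one. A tangent direction to the base of a family is \emph{trivial} if the pointed curve, the oper and the framing do not change to first order along it.

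Our main result is the following.

\paragraph{Theorem \ref{thm:main}.} \emph{Consider a framed family of meromorphic $G$-opers on curves of genus $g$ with $d$ poles. Assume that}
\begin{equation}\tag{$*$}\label{star}
m_j(2g-2+d)+\sum_p\big\lceil s_p+(m_j-2)s'_p\big\rceil>0\qquad\text{for } 2\le j\le\ell .
\end{equation}
\emph{Then the differential of the monodromy map vanishes only on trivial directions. In particular, the monodromy map is an immersion if no non-zero direction is trivial.}

\medskip
Condition \eqref{star} is empty for $\PGL_2$. For every $G$, it holds in each of these cases:
\begin{itemize}
\item $2g-2+d>0$, whatever the poles are;
\item $g=0$, $d=2$, and at least one pole is irregular;
\item $g=0$, $d=1$, and either $s_p>m_\ell$ or $s_p=s'_p>m_2/(m_2-1)$.
\end{itemize}
The last bound is optimal for $\PGL_n$, $n\ge3$ (Example \ref{ex:heat}), so the statement is false without any hypothesis.

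The closest earlier results in higher rank are these. Sanders \cite{Sa} treated opers without poles. Wakabayashi \cite{Wa} embedded opers with regular poles and prescribed exponents, on a fixed curve, into the representation variety. Alley \cite{Al} proved that the Stokes map of $y^{(n)}=P(w)y$ is an immersion when $n$ divides the degree of the polynomial $P$. We remove this divisibility assumption in Corollary \ref{cor:cyclic}.

\paragraph{Symplectic geometry.} Theorem \ref{thm:residue} computes, for every $G$, the pullback of the Atiyah--Bott--Goldman form. In rank two it gives the following answer to the second question (Theorem \ref{thm:rank2}). Meromorphic projective structures with fixed residues form an affine bundle modelled on the cotangent bundle of a space of curves with jets. \emph{The monodromy map is a local symplectomorphism for the cotangent structure defined by a section if and only if this section is Lagrangian, and such sections exist locally.} Without poles, this criterion is due to Loustau \cite{Lo}, after Kawai \cite{Ka}. Cases with regular poles were treated by Iwasaki \cite{Iw} and Korotkin \cite{Kor}.

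\paragraph{What remains open.} We do not determine the kernel for a single pole on the sphere when \eqref{star} fails. The residue formula is not proved at resonant irregular poles, which do not occur in rank two. For degenerate irregular types we work with arbitrary families and do not construct a universal one.

\paragraph{Ingredients of the proof.} A deformation that preserves the monodromy is the covariant derivative of a meromorphic section $\eps$ of the adjoint bundle. This principle is due to Jimbo, Miwa and Ueno \cite{JMU}, and is also Alley's starting point. As in \cite{Hu,Sa}, we kill $\eps$ using the negativity of the graded pieces of the oper filtration. The difficulty is to bound the poles of $\eps$. We do so in the formal Miura gauge \cite{DS,FGa}, where the equation for $\eps$ is triangular. Its solution can have large poles, but its lowest graded piece has none, and that piece is invariant under the change of gauge.

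\paragraph{Structure of the paper.} Section 2 introduces framed families and Section 3 their monodromy. The main theorem is proved in Section 4. Section 5 deals with the symplectic form.

\section{Meromorphic opers}

Write $\fg=\fn_-\oplus\ft\oplus\fn$, $\fb=\ft\oplus\fn$, $\fb_-=\ft\oplus\fn_-$ and $N=\exp\fn$. Let $(f_+,2\check\rho,f)$ be a principal $\mathfrak{sl}_2$-triple, where $f=\sum f_i$ is a sum of negative simple root vectors. Let $\fg=\bigoplus\fg_k$ be the grading by height, and put $V=\ker\ad f_+$. We use the following facts \cite{Ko}.
\begin{itemize}
\item The map $\ad f$ is injective on $\fb$, and $\fg=V\oplus[f,\fg]$.
\item The dimension of $\fg_{-k}\cap\ker\ad f$ is the multiplicity of $k$ as an exponent.
\item The map $N\times(f+V)\to f+\fb$ is an isomorphism, and $f+V$ maps isomorphically to $\fg/\!/G=\ft/W$.
\end{itemize}
Gauge transformations act by $h\cdot(\partial+A)=\partial+\Ad(h)A-(\partial h)h^{-1}$.

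\subsection{Opers and their deformations}

In a local coordinate with derivation $\partial$, an oper is an $N$-gauge class of connections $\partial+f+b$ with $b$ valued in $\fb$. Each class has a unique \emph{canonical form} $\nabla=\partial+f+v$ with $v$ valued in $V$. Both $v$ and the gauge transformation are differential polynomials in $b$. The canonical forms in two coordinates are related by the Borel subgroup of the principal $\PGL_2$ \cite{DS,BD}. The adjoint bundle $\mathcal E$ thus has subbundles $\mathcal V$ and $F^k$, modelled on $V$ and $\fg_{\ge k}$, with
\[F^k/F^{k+1}=\fg_k\otimes K^k,\]
where $K$ is the canonical bundle.

Let $C$ be a compact connected curve, $D$ a set of $d$ points, and $C^*=C\smallsetminus D$. An oper on $C^*$ is \emph{meromorphic} if $v$ is meromorphic at $D$. We call all points of $D$ poles.

\begin{lem}\label{lem:lift}
\emph{(i)} A local section $\eps$ of $F^0$ with $\nabla\eps\in\mathcal V\otimes K$ is zero.

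\emph{(ii)} For each vector field $\xi\partial$ there is a unique section $\eps^\xi$ of $F^{-1}$ with part $\xi f$ in degree $-1$ and with $\nabla\eps^\xi\in\mathcal V\otimes K$. In any gauge $\partial+f+b$,
\[\eps^\xi\equiv\xi(f+b)-(\partial\xi)\check\rho\mod\fn .\]
\end{lem}

\begin{proof}
If $\eps_k$ is the lowest component of $\eps$, then $[f,\eps_k]\in V$, so $\eps_k=0$. This proves (i) and the uniqueness in (ii).

The section $\xi(f+b)-(\partial\xi)\check\rho$ has covariant derivative in $F^0$. In the canonical gauge, since $\fb=V\oplus[f,\fn]$, it can be corrected degree by degree by an $\fn$-valued term. Finally, two sections of $F^{-1}$ with equal parts in degree $-1$ and derivatives in $F^0$ differ by a section of $F^1$.
\end{proof}

A \emph{family} consists of a holomorphic family $\mathcal C\to B$ of compact curves over a manifold, with $d$ disjoint sections, and of opers depending holomorphically on $t\in B$, with poles of bounded order along the sections. Our statements are local near a point $t_0$, and we shrink $B$ freely. Let $C$ be the fibre over $t_0$, and let $\delta\in T_{t_0}B$.

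Let $Y$ be a horizontal frame on the universal covers of the punctured fibres, holomorphic in $t$. Locally $Y$ is $G$-valued and $\partial Y+(f+v)Y=0$. A local \emph{lift} $\tilde\delta$ of $\delta$ along $C$ is the derivative at constant $x$ for some relative coordinate $x$. Denoting this derivative by a dot, we set
\[\phi_{\tilde\delta}=\dot v\,dx,\qquad \eps_{\tilde\delta}=-\dot YY^{-1}.\]
Then
\begin{equation}\label{eq:lifts}
\nabla\eps_{\tilde\delta}=\phi_{\tilde\delta}\in\mathcal V\otimes K,\qquad \eps_{\tilde\delta+\xi\partial}=\eps_{\tilde\delta}+\eps^\xi .
\end{equation}
The first identity is the derivative of the equation for $Y$. For the second, a change of coordinate multiplies $Y$ by a function with values in the Borel subgroup, and $-\xi(\partial Y)Y^{-1}=\xi(f+v)$. So the difference $\eps_{\tilde\delta+\xi\partial}-\eps_{\tilde\delta}$ has the properties that characterize $\eps^\xi$.

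We also record that if $\nabla=h\cdot(\partial+A)$, then
\begin{equation}\label{eq:var}
\dot v=\Ad(h)\dot A-\nabla(\dot hh^{-1}).
\end{equation}

\subsection{Framings}

Near a pole, choose a relative coordinate $x$ vanishing on the section. Put $x=z^e$ and $\partial=z\,d/dz$, and use the canonical form in the coordinate $\log z$. Its coefficients are meromorphic functions of $x$.

Recall that the slopes of a formal connection are gauge invariant and additive in exact sequences. If the connection is $\partial+z^{-r}(A_0+O(z))$ with $r>0$, then its slopes in $z$ are at most $r$, and $r$ occurs once for each non-zero eigenvalue of $A_0$. A family is \emph{admissible} if, at each pole, the slopes of $\mathcal E$ and their multiplicities do not depend on $t$. We choose $e=e_p$ minimal such that the slopes in $z$ are integers.

\begin{defi}\label{def:framing}
A \emph{framing} at a pole is a formal Laurent series $u\in\ft\otimes\mathcal O(B)((z))$ such that $\nabla=\hat n\cdot(\partial+f+u)$ for some $\hat n\in N(\mathcal O(B)((z)))$, subject to two conditions. Here $\mu$ denotes the constant term of $u$.
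\begin{itemize}
\item[(F1)] The pole order $r_\alpha\ge0$ of $\alpha(u)$ is independent of $t$ for each root $\alpha$. It is the maximum of the $r_{\alpha_i}$ over the simple roots $\alpha_i$ in the support of $\alpha$.
\item[(F2)] If $\alpha>0$ and $r_\alpha=0$, then $\alpha(\mu)$ is not a negative integer.
\end{itemize}
A family is \emph{framed} if a framing is given at each pole.
\end{defi}

We call $\partial+f+u$ the \emph{Miura gauge}. It is triangular, so $r_\alpha/e$ is the slope of $\alpha$ in the coordinate $x$, and framed families are admissible. The roots with $r_\alpha=0$ are those of a standard Levi subalgebra $\fl$. A change of coordinate $\log z=\varphi(\log z')$ replaces $u$ by
\begin{equation}\label{eq:law}
\varphi'u-(\varphi''/\varphi')\check\rho .
\end{equation}
This preserves $\mu$ and both conditions.

The direction $\delta$ is \emph{trivial} if it has a holomorphic lift on all of $C$, tangent to the polar sections, along which $\dot v=0$ and all $\dot u=0$.

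The next proposition shows that a framing only requires a choice of exponents. It is not used in the proof of the main theorem. Its first step is the description of the slope of an oper in \cite{FZ}. For Miura forms at regular poles, see \cite[\S3]{FGa}.

\begin{prop}\label{prop:exist}
At each pole of an admissible family there are, near $t_0$, a standard Levi subalgebra $\fl$ and a holomorphic map $B\to(\ft\cap[\fl,\fl])/W_\fl$ such that every holomorphic lift of this map to $\ft\cap[\fl,\fl]$ yields a framing. In particular, every meromorphic oper can be framed. So can every admissible family over a disc, after a ramified base change.
\end{prop}

\begin{proof}
We argue by induction on the rank, allowing $\fg$ to be semisimple and $v$ to be formal.

For fixed $t$, let $r\ge0$ be the least rational number such that $\tilde v_k=z^{(k+1)r}v_k$ has no pole for any $k$. If $r>0$, the gauge transformation $z^{r\check\rho}$ produces the leading term $z^{-r}(f+\tilde v(0))$. It is not nilpotent, because $\tilde v(0)\neq0$. Hence $r$ is the largest slope. It is therefore an integer independent of $t$.

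\emph{Suppose $r=0$.} Take $\fl=\fg$, and let $\mu$ lift the class of $f+v(0)$ in $\ft/W$. Applying an element of $W$, we arrange that $\re\alpha(\mu)\ge0$ at $t_0$ for all $\alpha>0$. Then (F2) holds near $t_0$. Conjugate $f+v(0)$ to $f+\mu$ by $N$. By (F2), the operator $j+\ad(f+\mu)$ is invertible on $\fg/\fb_-$ for every $j\ge1$. Successive gauge transformations $\exp(z^jX_j)$ with $X_j\in\fn$ thus remove all the $\fn$-valued terms.

\emph{Suppose $r>0$.} Conjugate the semisimple part of $f+\tilde v(0)$ at $t_0$ to an element $a\in\ft$ whose centralizer $\fm\ne\fg$ is a standard Levi subalgebra. Let $f_\fm+V_\fm$ be the Kostant slice of $\fm$, centre included. We look for $b\in V_\fm\otimes\mathcal O(B)((z))$ such that $\partial+f+b$ has canonical form $v$.

The differential polynomials expressing $v$ in terms of $b$ are homogeneous when components of degree $k$ have weight $k+1$ and $\partial$ has weight $1$. Their part without derivatives is the natural map $\chi:V_\fm=\ft/W_\fm\to\ft/W=V$. With $\tilde b_k=z^{(k+1)r}b_k$, the equation therefore reads
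\begin{equation}\label{eq:etale}
\tilde v=\chi(\tilde b)+z^r\Pi(\tilde b),
\end{equation}
where $\Pi$ is a polynomial in $z$ and the $\partial^j\tilde b$. Since $W_\fm$ is the stabilizer of $a$, the map $\chi$ is a local isomorphism at $a$. So \eqref{eq:etale} can be solved coefficient by coefficient, on a fixed neighbourhood of $t_0$.

The connection $\partial+f+b$ preserves $\fm+\fn_-$. Its slopes are those of $\partial+f_\fm+b$ on $\fm$, together with $r$ repeated $\dim\fg/\fm$ times. The former are thus constant. They are smaller than $r$ because $a$ is central in $\fm$. Apply the induction hypothesis to $[\fm,\fm]$ and add the central part of $b$. As $f-f_\fm$ commutes with $\fn\cap\fm$, we obtain a Miura form for $\fg$. It has $r_\alpha=r$ for every root outside $\fm$, so (F1) and (F2) are inherited.
\end{proof}

\begin{exe}
Let $2g-2+d>0$ and fix the numbers $s_p$. The opers with $v_k=O(x^{-(k+1)s_p})$ form an affine bundle over Teichm\"uller space. Keep those whose leading terms at the irregular poles are regular semisimple. At each regular pole, add a choice of $\mu$ satisfying (F2). The result is a manifold, since the residue map is a submersion by Riemann--Roch. It carries a locally framed family with no non-zero trivial direction.
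\end{exe}

\section{Generalized monodromy data}

\subsection{Normal forms on sectors}

Fix a pole of a framed family. Put $\fb_\fl=\fl\cap\fb_-$, and let $f_\fl$ be the part of $f$ in $\fl$. Choose $J$ larger than all the $|\alpha(\mu)|$, and let $u^0$ be the truncation of $u$ at order $z^J$. The \emph{model} is
\[\nabla^0=\partial+f_\fl+u^0 .\]
The polar part of $u^0$ is central in $\fl$, so $\nabla^0$ is regular singular on $\fl$.

There is a formal gauge transformation $\hat k$, with values in the group of $\fb_-$, such that $\partial+f+u=\hat k\cdot\nabla^0$. Indeed, if $r_\alpha>0$, then $\partial-\alpha(u)$ is invertible on $\mathcal O(B)((z))$. So the components outside $\fl$ can be removed by induction on the height. The terms of order $j>J$ are then removed using the invertibility of $j+\ad(f_\fl+\mu)$ on $\fb_\fl$. We put $\hat h=\hat n\hat k$, so that $\nabla=\hat h\cdot\nabla^0$.

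A direction $\theta$ is \emph{ordinary} if, at $t_0$, none of the $\alpha(u)$ with $r_\alpha>0$ has a purely imaginary leading term along $\theta$. All but finitely many directions are ordinary. The next lemma is a case of the classical asymptotic existence theorem (see \cite{Was}). We include a proof because we need parameters and values in $G$.

\begin{lem}\label{lem:sector}
On a small sector around an ordinary direction, there is a holomorphic $G$-valued function $h(z,t)$ with $\nabla=h\cdot\nabla^0$ and $h\sim\hat h$, uniformly for $t$ near $t_0$.
\end{lem}

\begin{proof}
The series $\hat h$ is a finite product of exponentials. The Borel--Ritt theorem thus gives a $G$-valued $h_1\sim\hat h$. Then $h_1^{-1}\cdot\nabla=\nabla^0+R$ with $R\sim0$. The product $h=h_1e^X$ is a solution if $X\sim0$ and
\begin{equation}\label{eq:fix}
\nabla^0X=-\frac{\ad X}{e^{\ad X}-1}\,R .
\end{equation}
We work in $\sigma=\log z$, on the convex domain
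\[|\im(\sigma-\sigma_0)|<\kappa\min\big(1,\re(\sigma_0-\sigma)\big),\]
where $\im\sigma_0=\theta$, $\kappa$ is small and $\re\sigma_0\ll0$. Let $\lambda$ be $0$ or one of the $\alpha(u^0)$. Fix $M$ such that $|\lambda|\le M/2$ whenever $\lambda$ has no pole. A right inverse of $\partial+\lambda$ is given by
\[q\longmapsto\int^\sigma e^{-\int_\tau^\sigma\lambda}\,q(\tau)\,d\tau .\]
If $\re\lambda\ge-M/2$, we integrate horizontally from $-\infty$. Otherwise $\re\lambda\to-\infty$, and we integrate along the segment from $\sigma_0$, on which $\re(\lambda\,d\tau)\ge2M|d\tau|$. In both cases the operator has norm at most $2/M$ for the norm $\sup|z^{-M}q|$. It also preserves vanishing to infinite order.

Since $\ad f_\fl$ lowers the height, we deduce a right inverse $I$ of $\nabla^0$ with the same two properties, and with norm bounded independently of $\sigma_0$. Applying $I$ to the right-hand side of \eqref{eq:fix} defines a contraction of a small ball when $\re\sigma_0\ll0$. Its fixed point is holomorphic in $(z,t)$. It is the image under $I$ of a function vanishing to infinite order, so $X\sim0$.
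\end{proof}

By Cauchy's estimates, the expansion of $h$ can be differentiated in $t$. At a regular pole, $\hat h$ solves a regular singular linear system, so it converges. So does its factor $\hat n$, and we take $h=\hat h$.

\subsection{The monodromy map}

Let $\theta$ be ordinary. Let $\mathfrak u^\theta$ be the sum of the root spaces for which $\re\alpha(u^0)\to-\infty$ along $\theta$. Put
\[\fp^\theta=\fl\oplus\mathfrak u^\theta,\qquad\fb^\theta=\fb_\fl\oplus\mathfrak u^\theta .\]
These are a parabolic and a Borel subalgebra, both preserved by $\nabla^0$. Horizontal sections of $\nabla^0$ decay exponentially in $\mathfrak u^\theta$ and have moderate growth in $\fl$. The non-zero ones in the remaining root spaces grow exponentially.

Hence $\fp_\theta=\Ad(h)\fp^\theta$ is spanned by the horizontal sections of $\mathcal E$ of moderate growth along $\theta$. It is constant on each arc of ordinary directions. The subbundle $\fb_\theta=\Ad(h)\fb^\theta$ is spanned by those among them whose asymptotic expansion lies in $\Ad(\hat n)\fb_-$. Thus neither depends on the choice of $h$. At a regular pole, $\fp_\theta=\mathcal E$, and $\fb_\theta=\Ad(\hat n)\fb_-$ is invariant under the local monodromy.

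\begin{defi}
The \emph{generalized monodromy} consists of
\begin{itemize}
\item the representation of $\pi_1(C^*)$ in $G$ defined by $Y$;
\item at each pole, the subalgebra $\Ad(Y)^{-1}\fp_\theta$ for each arc of ordinary directions;
\item at each pole, the subalgebra $\Ad(Y)^{-1}\fb_{\theta_p}$ for one chosen ordinary direction $\theta_p$.
\end{itemize}
Let $\mathcal R$ be the quotient stack, by $G$, of the space of such data, the flags at regular poles being required to be invariant. By Lemma \ref{lem:sector} we obtain a holomorphic \emph{monodromy map} $\Mon:B\to\mathcal R$.
\end{defi}

These data can be read from the usual Stokes data and one flag per pole. Their description by flags follows \cite{FG,AB}. The equality $d\Mon(\delta)=0$ means that $Y$ can be chosen so that all of them have zero derivative along $\delta$. We call such a frame \emph{stationary}.

\section{The monodromy map is an immersion}

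\subsection{Isomonodromic deformations near a pole}

Let $Y$ be stationary. Since the representation is stationary, the sections $\eps_{\tilde\delta}$ are single-valued. Fix a pole. Let the dot be the derivative at constant $z$, and let $\eps=-\dot YY^{-1}$.

\begin{prop}\label{prop:local}
The section $\eps$ is meromorphic at the pole. In the Miura gauge its Laurent series is $\eta+\eps^-$, where $\eta\in\fn((z))$, $\eps^-\in\fb_-((z))$ and
\begin{equation}\label{eq:miura}
\partial\eps^-+[f+u,\eps^-]=\dot u .
\end{equation}
\end{prop}

\begin{proof}
Near an ordinary direction, write $Y=hY^0$ and $\eps^0=-\dot Y^0(Y^0)^{-1}$. Then
\begin{equation}\label{eq:eps0}
\eps=-\dot hh^{-1}+\Ad(h)\eps^0,\qquad\nabla^0\eps^0=\dot u^0 .
\end{equation}
The recorded parabolic is $\Ad(Y^0)^{-1}\fp^\theta$. As $\fp^\theta$ is its own normalizer, this parabolic is stationary exactly when $\eps^0\in\fp^\theta$. In that case the component of $\eps^0$ in $\mathfrak u^\theta$ is horizontal, so it decays exponentially. The component in $\fl$ solves a regular singular equation with meromorphic right-hand side. Hence $\eps$ has moderate growth along every ordinary ray.

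Moreover $\eps$ solves the linear equation $\nabla\eps=\dot v$, so $\eps=O(\exp|z|^{-c})$ for some $c$. Apply the Phragm\'en--Lindel\"of principle between finitely many ordinary rays whose consecutive angles are smaller than $\pi/c$. It shows that $\eps$ is meromorphic.

By \eqref{eq:eps0}, the section $\eps^0$ now has an asymptotic Laurent expansion $\hat\eps^0$. Along $\theta_p$ we have $\eps^0\in\fb^\theta$, and the part in $\mathfrak u^\theta$ is exponentially small. So $\hat\eps^0\in\fb_\fl((z))$. We obtain $\Ad(\hat n)^{-1}\eps=\eta+\eps^-$ with
\[\eta=-\hat n^{-1}\dot{\hat n},\qquad\eps^-=-\dot{\hat k}\hat k^{-1}+\Ad(\hat k)\hat\eps^0 .\]
Equation \eqref{eq:miura} follows from $\nabla\eps=\dot v$ and from \eqref{eq:var} applied to $\hat n$.
\end{proof}

Write $\eps^-=\sum_{k\ge0}\eps_{-k}$ according to the grading. For $\alpha>0$, let $y_\alpha$ be the component of $\eps^-$ in the root space of $-\alpha$. Put $r'=\min_\alpha r_\alpha$.

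\begin{lem}\label{lem:estimate}
If $\alpha$ is simple, then $\ord_zy_\alpha\ge0$. If $\alpha$ has height $k\ge2$, then $\ord_zy_\alpha\ge r_\alpha+(k-2)r'$.
\end{lem}

\begin{proof}
For $\alpha$ of height $k$, equation \eqref{eq:miura} gives
\[\partial\eps_0=\dot u,\qquad(\partial-\alpha(u))\,y_\alpha=-[f,\eps_{1-k}]_{-\alpha}.\]
If $r_\alpha>0$, the operator $\partial-\alpha(u)$ lowers the order by exactly $r_\alpha$. If $r_\alpha=0$, it multiplies a leading term $z^{-j}$, $j\ge1$, by $-j-\alpha(\mu)$. This is non-zero by (F2), so the operator cannot remove a pole.

By (F1), the series $\alpha(\dot u)$ has a pole of order at most $r_\alpha$, and hence so does $\alpha(\eps_0)$. For simple $\alpha$, the right-hand side is $-\alpha(\eps_0)$, which proves the first claim. For $k\ge2$, the right-hand side has order at least $(k-2)r'$ by induction. This proves the second claim, since $r_\alpha=0$ forces $r'=0$.
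\end{proof}

\begin{lem}\label{lem:support}
Let $X\in\fg_{-k}$, $k\ge1$, be non-zero and commute with $f$. Then every simple root belongs to the support of some root occurring in $X$.
\end{lem}

\begin{proof}
Suppose not. The Dynkin diagram is connected. So some simple root $\alpha_i$ lies in none of these supports and is adjacent to the support of a root $-\alpha$ occurring in $X$. Then $\alpha+\alpha_i$ is a root. The component of $[f,X]$ along $-\alpha-\alpha_i$ is $[f_i,X_{-\alpha}]\ne0$, a contradiction.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{thm:main}
Consider a framed family of meromorphic $G$-opers satisfying \eqref{star}.
\begin{itemize}
\item[(i)] If $d\Mon(\delta)=0$, then $\delta$ is trivial.
\item[(ii)] Every infinitesimal automorphism of the generalized monodromy is of the form $\eps^\zeta$, where $\zeta$ is a holomorphic vector field on $C$ that vanishes on $D$ and preserves the oper and its framings.
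\end{itemize}
\end{thm}

\begin{proof}
Let $Y$ be stationary. Cover $C$ by relative charts, taking near each pole the coordinate $x$ used above. We get local lifts $\tilde\delta_a$ and sections $\eps_a=\eps_{\tilde\delta_a}$.

We claim that the $\eps_a$ lie in $F^{-1}$. If not, let $k\ge2$ be the least integer such that they all lie in $F^{-k}$. By \eqref{eq:lifts}, their images in $F^{-k}/F^{1-k}$ glue to a non-zero section $\gamma$ of $\fg_{-k}\otimes K^{-k}$ over $C^*$. The part of degree $-k-1$ of the equation $\nabla\eps_a\in\mathcal V\otimes K$ reads $[f,\gamma]=0$. So $k$ is one of the exponents $m_j$, $j\ge2$.

By Proposition \ref{prop:local}, $\gamma$ is meromorphic at each pole $p$. The group $N$ acts trivially on $F^{-k}/F^{1-k}$. Hence, in the frame $(dz/z)^{-k}$, the Laurent series of $\gamma$ is the component $\eps_{-k}$ computed in the Miura gauge. Its leading coefficient commutes with $f$. By Lemma \ref{lem:support} and (F1), this coefficient involves a root $-\alpha$ with $r_\alpha$ maximal, that is, $r_\alpha=e_ps_p$. Lemma \ref{lem:estimate} gives
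\[\ord_z\eps_{-k}=\ord_zy_\alpha\ge e_p\big(s_p+(k-2)s'_p\big).\]
Now $\eps_{-k}$ is a series in $x=z^{e_p}$. So $\gamma$ is a holomorphic section over $C$ of
\[\fg_{-k}\otimes K(D)^{-k}\Big(-\sum_p\big\lceil s_p+(k-2)s_p'\big\rceil\,p\Big).\]
The line bundle has negative degree by \eqref{star}. This contradiction proves the claim.

The part of degree $-1$ of $\eps_a$ again commutes with $f$. Since the exponent $1$ has multiplicity one, this part is $\zeta_af$ for a vector field $\zeta_a$. By Lemma \ref{lem:lift}, $\eps_a=\eps^{\zeta_a}$. At a pole, Lemma \ref{lem:estimate} shows that $\zeta_a$ is a holomorphic multiple of $x\,d/dx$.

By \eqref{eq:lifts}, the lifts $\tilde\delta_a-\zeta_a$ all have $\eps=0$, and therefore agree on overlaps. They define a holomorphic lift $\tilde\delta$ on $C$, tangent to the polar sections, with $\phi_{\tilde\delta}=\nabla\eps_{\tilde\delta}=0$. At each pole, apply Proposition \ref{prop:local} once more, in a coordinate killed by $\tilde\delta$. From $\eta+\eps^-=0$ we get $\eps^-=0$, and then $\dot u=0$ by \eqref{eq:miura}. This proves (i).

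For (ii), let $X\in\fg$ be fixed by the representation and belong to all the recorded subalgebras. On the constant family over a disc, the frame $Y\exp(-tX)$ is stationary, and it has $\eps=\Ad(Y)X$. The argument above applies to it and gives $\eps=\eps^\zeta$.
\end{proof}

\begin{rmk}
Condition (F2) cannot be dropped. Take a projective structure whose monodromy has finite centralizer, with a branch point where a chart is $x^k$, $k\ge2$. Move the branch point by replacing this chart with $x^k+t$ on a disc. The representation does not change. There are constant Miura forms with $\alpha(\mu)=\pm k$. The sign $+$ records the moving point $t\in\mathbb P^1$, so the deformation is not trivial. The sign $-$ records the fixed point $\infty$.
\end{rmk}

\subsection{A single pole on the sphere}

\begin{cor}\label{cor:cyclic}
Let $n\ge2$ and $k\ge1$. The Stokes map of the equations $y^{(n)}=P(w)y$ is an immersion on the space of polynomials $P=w^k+c_{k-2}w^{k-2}+\dots+c_0$.
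\end{cor}

\begin{proof}
Every root has slope $s=1+k/n$ at infinity. If $s>2$, then \eqref{star} holds.

Suppose $s\le2$, and put $x=1/w$. In \eqref{eq:etale} we have $\fm=\ft$ and $\dot{\tilde v}=O(x^2)$. Hence $\dot u=O(x^{2-s})$ has no pole, and neither has $\eps_0$. The recursion of Lemma \ref{lem:estimate} now gives $\ord_x\eps_{-j}\ge js$ for all $j$. As $s>1$, the line bundles $K(D)^{-j}(-\lceil js\rceil\infty)$ have negative degree. So the proof of Theorem \ref{thm:main} applies in this case too.

Finally, a trivial direction satisfies $\dot P+(aw+b)P'+naP=0$ for some constants $a,b$. The two top coefficients give $a=b=0$, so $\dot P=0$.
\end{proof}

\begin{exe}\label{ex:heat}
The following deformation is the second KP flow. Let $n\ge3$ and $L=\partial_w^n-w^n$, and put
\[L_t=L+t[\partial_w^2,L]=L-t\big(2nw^{n-1}\partial_w+n(n-1)w^{n-2}\big).\]
For small $t$ this is a framed family in which every root has slope $2$. The left-hand side of \eqref{star} is zero for $m_2=2$.

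The solutions can be chosen so that $\dot y=y''$ at $t=0$. Then $\eps$ is a polynomial in $w$. By \eqref{eq:eps0}, $\eps^0$ has moderate growth, so it lies in $\fp^\theta=\fb^\theta$ for every ordinary $\theta$. Thus $d\Mon(\partial_t)=0$. This direction is not trivial, because affine changes of $w$ preserve the shape $\partial_w^n-P(w)$.
\end{exe}

\section{The symplectic form}

\subsection{A residue formula}

Let $\langle\,,\rangle$ be a non-degenerate invariant form on $\fg$. We use the de Rham description of the Goldman form \cite{Go}, extended to irregular poles as in \cite{Bo}.

A tangent vector to $\mathcal R$ is represented by a closed smooth $\mathcal E$-valued $1$-form $\beta$ on $C^*$, the variation of the connection, together with the variations $\nu$ of the recorded subalgebras. Each $\nu$ is a section of $\mathcal E$ on a sector, taken modulo the subalgebra. A smooth section $\psi$ acts on representatives by $(\beta,\nu)\mapsto(\beta-\nabla\psi,\nu+\psi)$. Call a representative \emph{reduced} if
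\begin{itemize}
\item at each irregular pole, $\beta$ and the $\nu$ vanish to infinite order;
\item near each regular pole, $\nu=0$ and $\beta$ takes values in the nilradical of $\fb_\theta$.
\end{itemize}
On vectors with reduced representatives, the Atiyah--Bott--Goldman form is the cup product
\[\omega=\int_C\langle\beta_1\wedge\beta_2\rangle .\]

Consider a framed family with $d\ge1$ in which $\mu$ is constant at each pole. Since $C^*$ is affine, every $\delta$ has a meromorphic lift $\tilde\delta$ with poles only in $D$. Near a pole, write $\tilde\delta$ as the derivative at constant $z$, again denoted by a dot, plus $\xi\partial$. Define
\[H_\delta=\int\dot u\,\frac{dz}z+\xi u-(\partial\xi)\check\rho\ \in\ft((z)),\]
up to an additive constant. By \eqref{eq:law}, $dH_\delta$ is the derivative of $u\,dz/z$ along $\tilde\delta$.

\begin{thm}\label{thm:residue}
Assume that, at each irregular pole, $\alpha(\mu)\notin\Z$ for every root $\alpha$ of $\fl$. Then $\Omega=\Mon^*\omega$ is a closed holomorphic $2$-form, given by
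\[\Omega(\delta_1,\delta_2)=2\pi i\sum_p\frac1{e_p}\Res_{z=0}\langle H_{\delta_1},dH_{\delta_2}\rangle .\]
\end{thm}

The assumption is empty when the leading terms are regular semisimple, and regular poles are unrestricted. The local pairing on the right is the one attached to the Miura transformation in \cite{DS}. Residue expressions for the symplectic form on spaces of connections appear in \cite{Kr}.

\begin{proof}
By \eqref{eq:lifts}, $d\Mon(\delta)$ is represented by $\phi=\phi_{\tilde\delta}$ and $\nu=\dot hh^{-1}-\eps^\xi$. By \eqref{eq:var} and Lemma \ref{lem:lift}, in the Miura gauge we have
\begin{equation}\label{eq:phi}
\phi=dH+\nabla\eta,\qquad\eta\in\fn((z)),\qquad\nu\equiv-\eta\mod\fb_-((z)),
\end{equation}
where $\nu$ stands for its asymptotic expansion. We first find a reduced representative.

At a regular pole all these series converge, and we put $\psi=\eta+H$. Then $\nu+\psi\in\fb_-$, and $\beta=\phi-\nabla\psi=-[f,H]\,dz/z$ takes values in $\fn_-$.

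At an irregular pole, all the operators $\partial+\alpha(u)$ are invertible on $\C((z))$. So there is a series $\psi^-\in H+\fn_-((z))$ with $\nabla\psi^-=dH$, and $\eta+\psi^-$ is a formal primitive of $\phi$. We average it, in the canonical gauge, over the Galois group of $z\mapsto z^e$. This changes it by a horizontal formal section. Such a section lies in $\fb_-((z))$ and has constant $\ft$-component. So we may assume that $\eta+\psi^-$ comes from a Laurent series in $x$.

By Borel's lemma there is a smooth $\psi$ with this expansion, and then $\beta=\phi-\nabla\psi$ vanishes to infinite order. By \eqref{eq:var}, we have $\phi+\nabla\nu=\Ad(h)\dot u^0\,dz/z$. Since $\nabla^0$ is injective on $(\fg/\fb_\fl)((z))$, the expansion of $\nu+\psi$ lies in $\Ad(\hat h)\fb_\fl((z))$. So $\nu+\psi$ vanishes to infinite order modulo $\fb_\theta$.

Extend $\psi$ smoothly to $C^*$. The representative $(\phi-\nabla\psi,\nu+\psi)$ is reduced. At every pole $\psi=\eta+\psi^-$, where $\psi^-\in H+\fn_-((z))$, and the expansion $\beta=dH-\nabla\psi^-$ takes values in $\fn_-$.

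Now take two vectors. The forms $\phi_1$ and $\phi_2$ are holomorphic on $C^*$, so $\langle\phi_1\wedge\phi_2\rangle=0$ and
\[\langle\beta_1\wedge\beta_2\rangle=d\big(\langle\phi_1,\psi_2\rangle-\langle\psi_1,\beta_2\rangle\big).\]
By Stokes' formula, $\Omega(\delta_1,\delta_2)$ is $2\pi i$ times the sum of the residues in $x$ of $\langle\psi_1,\beta_2\rangle-\langle\phi_1,\psi_2\rangle$. We compute these in the Miura gauge. First, $\langle\psi_1,\beta_2\rangle=\langle\eta_1,\beta_2\rangle$. Next, $\phi_1$ is $\fb$-valued, so \eqref{eq:phi} gives, modulo exact forms,
\[\langle\phi_1,\psi_2\rangle=\langle dH_1+\nabla\eta_1,\psi_2^-\rangle\equiv\langle dH_1,H_2\rangle-\langle\eta_1,\nabla\psi_2^-\rangle=\langle dH_1,H_2\rangle+\langle\eta_1,\beta_2\rangle .\]
The difference is $-\langle dH_1,H_2\rangle\equiv\langle H_1,dH_2\rangle$, which proves the formula.

It remains to see that $\Omega$ is closed. Choose coordinates $t_i$ centred at $t_0$, and meromorphic lifts $\tilde\partial_i$ depending holomorphically on $t$. The formula shows that $\Omega$ is holomorphic. The brackets $\zeta_{ij}=[\tilde\partial_i,\tilde\partial_j]$ are vertical. Adding $\frac12\sum_jt_j\zeta_{ij}$ to $\tilde\partial_i$ makes the lifts commute along $C$. Then $H_{ki}=\tilde\partial_kH_i$ is symmetric in $k$ and $i$ at $t_0$, up to constants. Vertical derivatives do not affect residues. So each pole contributes to $\partial_k\Omega_{ij}$ a fixed multiple of
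\[\Res\big(\langle H_{ki},dH_j\rangle-\langle H_{kj},dH_i\rangle\big),\]
and the cyclic sum of these expressions vanishes.
\end{proof}

\subsection{Meromorphic projective structures}

Let $G=\PGL_2$, with the trace form, and write $u=\operatorname{diag}(a,-a)$. The oper is the projective structure of the equation $\partial^2y=vy$, where
\[v=a^2+\partial a .\]
A pole of order $n_p\ge3$ has slope $s_p=n_p/2-1$, and the $\fp_\theta$ record its $n_p-2$ subdominant lines. At a regular pole, a framing is a choice of sign for the index $2a(0)$ such that it is not a negative integer. Thus $\mathcal R$ is the stack of framed local systems of \cite{FG,AB}.

Fix $g$, $d\ge1$ and the slopes. Count one marked point for each regular pole and $2s_p$ for each irregular one. As in \cite{AB,Se}, assume that there are at least three marked points if $g=0$. Then
\[\tilde D=\sum_p(\lceil s_p\rceil+1)\,p\qquad\text{satisfies}\qquad2g-2+\deg\tilde D>0 .\]
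Let $\mathcal P^+$ be the space of marked structures with signs as above, apparent singularities included. It is an open subset of the signed space of \cite[\S8]{AB} and \cite[\S2.3]{GG}, a manifold of dimension $6g-6+\sum(2s_p+3)$. Let $\mathcal P^+_\mu$ be the locus where the residues $a_0$, the constant terms of the series $a$, are fixed.

At an irregular pole, the two solutions $a,a'$ of $v=a^2+\partial a$ satisfy $a+a'=-\partial\log(a-a')$. So they have opposite polar parts, and these are odd in $z$ when $e=2$. There is therefore a coordinate in which $\int a\,dz/z$ has polar part $x^{-s_p}$. It is determined modulo $x^{\lceil s_p\rceil+1}$, up to finitely many choices. Let $\mathcal T$ be the space of marked pointed curves equipped with such jets; it is the parameter space for isomonodromic deformations used in \cite{Se}. Its tangent space is $H^1(C,K^{-1}(-\tilde D))$. We obtain, locally, a projection $\pi:\mathcal P^+_\mu\to\mathcal T$.

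For two structures on the same curve, we have
\[v_1-v_2=(a_1+a_2)(a_1-a_2)+\partial(a_1-a_2).\]
It follows that they have the same jets and residues exactly when they differ by an element of $H^0(C,K^2(\tilde D))$. Since $H^1(C,K^2(\tilde D))=0$, the map $\pi$ is an affine bundle modelled on $T^*\mathcal T$. Let $\omega_{\rm can}=\sum dq_i\wedge dp_i$ be the canonical form of $T^*\mathcal T$.

\begin{thm}\label{thm:rank2}
\emph{(i)} The map $\Mon:\mathcal P^+\to\mathcal R$ is a local biholomorphism.

\emph{(ii)} Let $\varsigma$ be a local holomorphic section of $\pi$, and identify $T^*\mathcal T$ with $\mathcal P^+_\mu$ by $\phi\mapsto\varsigma+\phi$. Then
\[\Mon^*\omega=2\pi i\,\omega_{\rm can}+\pi^*\varsigma^*\Mon^*\omega .\]
So the monodromy map is a local symplectomorphism from $2\pi i\,\omega_{\rm can}$ to $\omega$ if and only if $\varsigma$ is Lagrangian for $\Mon^*\omega$. There is such a section through every point.
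\end{thm}

Part (i) is due to Ghosh and Gupta \cite{GG}. We deduce it here to show how Theorem \ref{thm:main} contains the rank two case.

\begin{proof}
(i) A vector field vanishing on $D$ and preserving the framings also preserves the jets. It is thus a section of $K^{-1}(-\tilde D)$, which has negative degree, so it is zero. For the same reason, a trivial direction fixes the point of $\mathcal T$, then the structure and its signs, and so it is zero. By Theorem \ref{thm:main}, $\Mon$ is an immersion, and the stabilizers along its image are finite.

The monodromy data form a subspace of $G^{2g+d-1}\times(\mathbb P^1)^{\#\text{marked points}}$, defined by one equation for each regular pole. By Poincar\'e duality, a linear relation between the differentials of these equations is a horizontal section of $\mathcal E$ that lies in the nilradicals at the regular poles and vanishes near the irregular ones. Such a section is an infinitesimal automorphism, so it is zero. Therefore $\mathcal R$ is smooth along the image, of dimension
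\[3(2g+d-1)+\sum2s_p-3=\dim\mathcal P^+ .\]

(ii) Use coordinates representing the jets, so that the polar part and the constant term of each $a$ are constant in the family. Let $\delta$ be any tangent vector, and let $\phi=\dot v\,(dz/z)^2$ be a vertical one, with $\dot v=2a\dot a+\partial\dot a$ and $\dot a=O(z)$. The first diagonal entries of $H_\delta$ and $\partial H_\phi$ are $\xi a-\frac12\partial\xi+O(1)$ and $\dot a$. Theorem \ref{thm:residue} and an integration by parts give
\[\Omega(\delta,\phi)=2\pi i\sum_p\frac1{e_p}\Res_{z=0}\xi\,(2a\dot a+\partial\dot a)\frac{dz}z=2\pi i\sum_p\Res_p\big((\xi\partial)\cdot\phi\big).\]
The vector fields $\xi\partial$ represent the Kodaira--Spencer class $\pi_*\delta$. The last sum is its Serre pairing with $\phi$, which is $\omega_{\rm can}(\delta,\phi)$.

The closed form $\Omega-2\pi i\,\omega_{\rm can}$ is thus annihilated by vertical vectors, so it is pulled back from $\mathcal T$. Restricting it to the zero section proves the formula. Finally, write $\varsigma^*\Omega=d\lambda$ locally, with $\lambda$ vanishing at a given point. The section $\varsigma+\lambda/2\pi i$ is Lagrangian and has the same value as $\varsigma$ at that point.
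\end{proof}

\end{document}
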